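\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ric}{{\rm Ric}}
\renewcommand{\Re}{{\rm Re}\,}
\renewcommand{\Im}{{\rm Im}\,}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\sc Non-circular boson stars}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The Einstein--Klein--Gordon system
$$
R_{\mu\nu}=\Re(\partial_\mu\bar\Phi\,\partial_\nu\Phi)
+\tfrac12U(|\Phi|^2)g_{\mu\nu},\qquad \Box_g\Phi=U'(|\Phi|^2)\Phi
$$
for a massive complex scalar field $\Phi$ is studied. We construct smooth,
geodesically complete, asymptotically flat solutions whose metric is stationary
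and axisymmetric but not circular. Thus the circularity theorem of Papapetrou,
Kundt--Tr\"umper and Carter does not extend to boson stars. The free field is
included, and the solutions exist arbitrarily close to Minkowski space. They
are thin tori whose phase winds along both cycles. With two scalar fields we
also obtain stationary solutions with vanishing angular momentum density whose
stationary Killing field is not hypersurface orthogonal. The main step is the
nondegeneracy of the degree one vortex of the planar Schr\"odinger--Newton
equation.
\end{abstract}

\section{Introduction}
\subsection{The circularity problem}
Let $g$ be a Lorentzian metric on $\R\times\R^3\ni(t,y)$, and let
$(r,\varphi,z)$ be the cylindrical coordinates of $y$. Suppose that
$\xi=\partial_t$ and $\eta=\partial_\varphi$ are Killing fields. We identify
vectors with one-forms by means of $g$.

\begin{df}
The metric is \emph{circular} if the planes orthogonal to $\xi$ and $\eta$ are
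integrable, i.e., if $\xi\wedge\eta\wedge d\xi=\xi\wedge\eta\wedge d\eta=0$.
\end{df}

Circularity is what allows one to write $g$ in the block diagonal
Lewis--Papapetrou form, on which the Ernst equation, the uniqueness theorem for
the Kerr metric and most models of rotating stars rest. For commuting Killing
fields one has
\begin{equation}\label{twist}
d{*}(\xi\wedge\eta\wedge d\xi)=c_1\,{*}(\xi\wedge\eta\wedge\Ric(\xi)),\qquad
d{*}(\xi\wedge d\xi)=c_2\,{*}(\xi\wedge\Ric(\xi)),
\end{equation}
where $c_1,c_2\neq0$ depend only on conventions; see \cite{Heu}. Since $\eta$
vanishes on the axis, the first identity, and the one with $\xi$ and $\eta$
exchanged, show that vacuum metrics are circular. This is the circularity
theorem \cite{Pa,KT,Ca}. It remains true for source-free electromagnetic fields
and for scalar fields which are invariant under $\xi$ and $\eta$ \cite{Heu}.

The field of a boson star is invariant only up to a phase, and then that proof
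does not apply. In the constructions of axisymmetric boson stars and of black
holes with scalar hair known to us, circularity is part of the ansatz. To our
knowledge it has not been decided whether the field equations force it. We show
that they do not.

\subsection{Field equations and their Newtonian limit}
We consider
\begin{equation}\label{EKG}
R_{\mu\nu}=\Re(\partial_\mu\bar\Phi\,\partial_\nu\Phi)
+\tfrac12U(|\Phi|^2)g_{\mu\nu},\qquad \Box_g\Phi=U'(|\Phi|^2)\Phi .
\end{equation}
The Minkowski metric is $g_0={\rm diag}(-1,1,1,1)$.

\begin{assumption}\label{ass}
$U\in C^\infty(\R;\R)$, $U(0)=0$ and $U'(0)=1$.
\end{assumption}

This says that the field is massive, with the mass normalized to one. The free
field is $U(s)=s$. For weak fields, \eqref{EKG} reduces to the
Schr\"odinger--Newton equation
\begin{equation}\label{SN}
-\Delta u+\mu u-V_uu=0,\qquad V_u=\frac1{4\pi|y|}*|u|^2,\qquad\mu>0.
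\end{equation}
Its linearization at $u$ is the real linear operator
$$
\mathscr L_u\psi=(-\Delta+\mu-V_u)\psi-2u\,(-\Delta)^{-1}\Re(\bar u\psi).
$$

\begin{df}
A function on $\R^3$ is \emph{of type $k$} if it has the form
$e^{ik\varphi}F(r,z)$ with $F(r,-z)=\overline{F(r,z)}$. It is \emph{twisted} if
moreover $F$ has a zero in $\{r>0\}$ at which its real differential is
invertible.
\end{df}

The phase of $F$ winds once around such a zero. Hence the meridional current
$\Im(\bar F\nabla_{r,z}F)$ of a twisted function does not vanish identically.

\subsection{Main results}
\begin{thm}\label{main}
There is $k_0$ with the following property. Let $k\geq k_0$ be an integer and
let $U$ satisfy Assumption \ref{ass}. Then for every $\omega<1$ sufficiently
close to $1$ there is a smooth solution $(g,\Phi)$ of \eqref{EKG} on
$\R\times\R^3$ such that:
\begin{enumerate}
\item[(1)] $\xi$ and $\eta$ are Killing fields, $\xi$ is everywhere timelike,
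and $g$ is globally hyperbolic and geodesically complete;
\item[(2)] $\partial^\alpha(g-g_0)=O(|y|^{-1-|\alpha|})$ for $|\alpha|\leq2$,
and $\Phi$ decays exponentially;
\item[(3)] $e^{i\omega t}\Phi$ is a time independent twisted function of type
$k$;
\item[(4)] $g$ is not circular.
\end{enumerate}
As $\omega\uparrow1$, $(g,\Phi)\to(g_0,0)$ uniformly with two derivatives.
\end{thm}

The solutions are obtained from the following Newtonian ones.

\begin{thm}\label{ring}
For $k\geq k_0$ and $\mu>0$, equation \eqref{SN} has a smooth twisted solution
$u\in H^1(\R^3)$ of type $k$ such that $\mathscr L_u$ is injective on the
$H^1$ functions of type $k$.
\end{thm}

For large $k$ the solution is a thin torus, whose cross section is close to a
planar vortex. The vortex is a saddle point of the energy, so its nondegeneracy
does not follow from the Perron--Frobenius argument used for ground states. We
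prove it by counting negative eigenvalues, with the help of explicit bounds on
the profile. Our argument gives no value for $k_0$, and it does not treat
stability or spacetimes with horizons.

\subsection{Earlier work and organization}
Spherical boson stars were shown to exist in \cite{BW}. Rotating ones were
found numerically in \cite{SM,YE}. Kerr black holes with scalar hair were found
numerically in \cite{HR} and constructed in \cite{CS}. All these metrics are
circular. For non-circular metrics produced by fluids see the formalism of
\cite{GB} and the numerical work \cite{BSM}.

Twisted solitons of a nonlinear Klein--Gordon equation in flat space were
computed by Radu and Volkov \cite{RV}. The formal reduction of \eqref{SN} to a
planar equation for large $k$ is due to Dmitriev et al.\ \cite{DL}, where the
cross section is the planar ground state. That state is nondegenerate by
\cite{BCV}. For the planar vortex see \cite{St,CSV}, and for concentration on
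spheres in local equations see \cite{AMN}. The use of the translation mode as a
positive solution of a system is familiar from Ginzburg--Landau vortices
\cite{DFK}, and our treatment of the radial mode follows Lenzmann \cite{Le}.
Continuing Newtonian solutions by the implicit function theorem is an
established method \cite{Hei,ABS,RN,AKR}.

Section 2 contains the proof of Theorem \ref{ring} and Section 3 that of
Theorem \ref{main}. Section 4 deals with two fields. The analysis of the planar
vortex is placed in the appendices.

\section{Twisted rings}
We write $\ip uv=\Re\int\bar uv$, and $\|\cdot\|$ is the $L^2$ norm. Let
$(\rho,\theta)$ be polar coordinates of $x\in\R^2$. By \cite[Section 5]{St}
there are smooth functions $w_0=f(\rho)e^{i\theta}$ and $W=W(\rho)$ with
\begin{equation}\label{vortex}
-\Delta w_0=Ww_0,\qquad W=\lambda_0-\frac1{2\pi}\log|x|*|w_0|^2,\qquad W(0)=1 .
\end{equation}
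Here $\lambda_0\in\R$, the function $f/\rho$ is positive on $[0,\infty)$ with
negative derivative on $(0,\infty)$, and $w_0$ decays faster than any
exponential. By \eqref{vortex} so do its derivatives. Put $N_0=\|w_0\|^2$.

Let $X$ be the real space of $\psi\in H^1(\R^2)$ with
$\int\log(2+|x|)|\psi|^2<\infty$ and
\begin{equation}\label{sym}
\psi(x_1,-x_2)=\overline{\psi(x_1,x_2)}.
\end{equation}
The linearization of \eqref{vortex} is
$$
\mathscr L_0\psi=-\Delta\psi-W\psi+\frac1\pi w_0\,\log|x|*\Re(\bar w_0\psi),
$$
and $\mathscr L_0\partial_1w_0=0$.

\begin{prop}\label{nondeg}
Suppose that $\psi\in X$ and $\lambda\in\R$ satisfy
$\mathscr L_0\psi=\lambda w_0$ and $\ip{w_0}\psi=0$. Then $\lambda=0$ and
$\psi\in\R\,\partial_1w_0$.
\end{prop}
\begin{proof}
This is done in Appendix \ref{appB}.
\end{proof}

For each $k$ define $\eps$, $\ell$, $L$ and $R$ by
$$
\ell=\frac1{2\pi}\log\frac8\eps,\qquad
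L=\Big(k^2-\frac14\Big)\eps^2=\frac{N_0\ell}4,\qquad R=\frac1{\eps\ell^2}.
$$
Then $\eps\to0$ and $\ell,L,R\to\infty$ as $k\to\infty$. In this section $o(1)$
refers to that limit, and $C$ is independent of $k$. Put $r=1+\eps x_1$,
$z=\eps x_2$ and
\begin{equation}\label{ansatz}
u=\eps^{-2}r^{-1/2}e^{ik\varphi}w(x),\qquad x\in\Pi_k=\{r>0\}.
\end{equation}
Then $V_u=\eps^{-2}K_k|w|^2$, where $K_k$ is the integral operator with kernel
$$
K_k(x,x')=\frac1{4\pi}\int_0^{2\pi}
\big(\eps^2|x-x'|^2+4rr'\sin^2(\varphi/2)\big)^{-1/2}d\varphi .
$$
Let $G_k$ have the kernel $\ell-K_k(x,x')$. Equation \eqref{SN} becomes
\begin{equation}\label{Ek}
E_k(w,\lambda):=-\Delta w+\big(L(r^{-2}-1)+G_k|w|^2-\lambda\big)w=0,
\end{equation}
where
\begin{equation}\label{mu}
\eps^2\mu=\ell\|w\|^2-L-\lambda .
\end{equation}

Define the weight $\Theta_k=\log(2+|x|)$ for $|x|\leq R$ and
$\Theta_k=L(1+r^{-2})$ for $|x|>R$. Let $X_k$ be the completion of the
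functions in $C_c^\infty(\Pi_k)$ satisfying \eqref{sym}, in the norm
$$
\|w\|_k^2=\|\nabla w\|^2+\int\Theta_k|w|^2 .
$$
Its elements are extended by zero to $\R^2$. We have
$\|\nabla u\|^2=2\pi\eps^{-4}(\|\nabla w\|^2+L\|w/r\|^2)$, and a line has zero
capacity in $\R^3$. Hence \eqref{ansatz} identifies $X_k$ with the $H^1$
functions of type $k$.

Fix a radial $\chi\in C_c^\infty(\{|x|<1/2\};[0,1])$ equal to $1$ near $0$, and
put
$$
w_k=\chi(x/R)w_0,\qquad Z=\chi\,\partial_1w_0,\qquad
B_k=L(r^{-2}-1)+G_k|w_k|^2-\lambda_0 .
$$
By parity $\ip Z{w_k}=0$, while $\ip Z{\partial_1w_0}>0$.

\begin{lem}\label{kernel}
Put $n(x,x')=1+\log_+(1/|x-x'|)$.
\begin{enumerate}
\item[(1)] Uniformly for $|x|,|x'|\leq R$,
$G_k(x,x')=\frac1{2\pi}\log|x-x'|+o(1)\,n(x,x')$.
\item[(2)] For $\psi_1,\dots,\psi_4\in X_k$,
$$
\iint|G_k(x,x')|\,|\psi_1\psi_2|(x)\,|\psi_3\psi_4|(x')\,dx\,dx'
\leq C\prod_{i=1}^4\|\psi_i\|_k .
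$$
\item[(3)] Uniformly in $x$, $B_k=-W+o(1)$ for $|x|\leq R$, and
$B_k=L(r^{-2}+3+o(1))$ for $|x|>R$. In particular $B_k+3\geq\Theta_k/C$ for
large $k$.
\end{enumerate}
\end{lem}
\begin{proof}
The asymptotics of the complete elliptic integral give
$$
\int_0^{2\pi}(d^2+4\sin^2(\varphi/2))^{-1/2}d\varphi-2\log(8/d)\to0
\qquad(d\to0).
$$
For $|x|,|x'|\leq R$ the numbers $r-1$, $r'-1$ and $\eps|x-x'|$ are
$O(\ell^{-2})$. Therefore
$$
K_k(x,x')=(1+O(\ell^{-2}))\Big(\ell-\frac1{2\pi}\log|x-x'|+o(1)\Big).
$$
Since $\log|x-x'|\leq C\ell$ there, (1) follows.

For arbitrary $x,x'$ the bracket in the definition of $K_k$ is at least
$\eps^2|x-x'|^2$, and also at least $(r+r')^2\sin^2(\varphi/2)$. Hence
\begin{equation}\label{crude}
0\leq K_k(x,x')\leq\frac Cr\log\Big(2+\frac r{\eps|x-x'|}\Big),
\end{equation}
and the same bound holds with $r'$ in place of $r$. We use \eqref{crude} if one
of the points lies outside the disc of radius $R$, and (1) otherwise. This
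gives $|G_k(x,x')|\leq C(\Theta_k(x)+\Theta_k(x'))\,n(x,x')$. Since
$\sup_x\int n(x,x')|\psi(x')|^2dx'\leq C\|\psi\|_{H^1}^2$, we get (2).

For $|x|\leq R$ we have $L(r^{-2}-1)=o(1)$, so (1) and the decay of $w_0$ give
$B_k=-W+o(1)$. For $|x|>R$ and $x'\in{\rm supp}\,w_k$, the version of
\eqref{crude} with $r'$ gives $K_k\leq C\log\ell$. Thus
$G_k|w_k|^2=\ell(N_0+o(1))=L(4+o(1))$ there. The last assertion follows from
$W\leq1$ and $W\sim-\frac{N_0}{2\pi}\log|x|$.
\end{proof}

Let $\mathscr L_k\psi=(-\Delta+B_k)\psi+2w_kG_k\Re(\bar w_k\psi)$, and define
$\mathscr M_k:X_k\times\R^2\to X_k^*\times\R^2$ by
$$
\mathscr M_k(\psi,\lambda,a)=
\big(\mathscr L_k\psi-\lambda w_k-aZ,\ -\ip{w_k}\psi,\ -\ip Z\psi\big).
$$

\begin{lem}\label{inverse}
For large $k$, $\mathscr M_k$ is invertible and $\|\mathscr M_k^{-1}\|\leq C$.
\end{lem}
\begin{proof}
The operator is bounded and symmetric, so a uniform lower bound suffices.
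Suppose that along a sequence $k\to\infty$ we have
$\|\psi_k\|_k+|\lambda_k|+|a_k|=1$ and $\mathscr M_k(\psi_k,\lambda_k,a_k)\to0$.
The $\psi_k$ are bounded in $H^1(\R^2)$, and
$\int_{|x|>j}|\psi_k|^2\leq1/\min(\log j,L)$ for $j\geq2$. Hence a subsequence
of $(\psi_k,\lambda_k,a_k)$ converges in $L^2\times\R^2$ to some
$(\psi,\lambda,a)$. By Fatou's lemma $\psi\in X$.

By Lemma \ref{kernel} (1), the nonlocal term of $\mathscr L_k\psi_k$ converges
in $L^2$ to that of $\mathscr L_0\psi$. With Lemma \ref{kernel} (3) we obtain
$$
\mathscr L_0\psi=\lambda w_0+aZ,\qquad\ip{w_0}\psi=\ip Z\psi=0 .
$$
Pairing with $\partial_1w_0$ gives $a=0$. Proposition \ref{nondeg} and
$\ip Z\psi=0$ then give $\lambda=0$ and $\psi=0$. Finally we pair the first
component of $\mathscr M_k(\psi_k,\lambda_k,a_k)$ with $\psi_k$. Since
$\|\psi_k\|\to0$, we find $\|\nabla\psi_k\|^2+\int(B_k+3)|\psi_k|^2\to0$. Thus
$\|\psi_k\|_k\to0$, a contradiction.
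\end{proof}

The multiplier $a$ is a radial force on the ring, and we must make it vanish.
For this purpose we impose the virial identity as a constraint. Let
$\mathcal P(u)=\int V_u|u|^2-4\|\nabla u\|^2$ and
$\Lambda=\frac32+y\cdot\nabla$. By scaling, every smooth rapidly decaying $u$
satisfies
\begin{equation}\label{virial}
\ip{\Lambda u}{(-\Delta+\mu-V_u)u}=-\tfrac14\mathcal P(u).
\end{equation}
Under \eqref{ansatz} we have $\mathcal P(u)=2\pi\eps^{-4}\ell\,P_k(w)$ with
\begin{multline*}
P_k(w)=\|w\|^2(\|w\|^2-N_0)\\
-\frac1\ell\Big(\int|w|^2G_k|w|^2+4\|\nabla w\|^2+4L\int(r^{-2}-1)|w|^2\Big).
\end{multline*}
So to leading order the virial identity just fixes $\|w\|$.

\begin{proof}[Proof of Theorem \ref{ring}]
{\bf(Step 1)} We solve a modified equation. Put
$$
F_k(w,\lambda,a)=\Big(E_k(w,\lambda)-aZ,\ -\frac{P_k(w)}{2N_0},\ -\ip Zw\Big).
$$
By Lemma \ref{kernel} (2) and $L|r^{-2}-1|\leq C\Theta_k$, this is a polynomial
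map $X_k\times\R^2\to X_k^*\times\R^2$ whose coefficients are bounded uniformly
in $k$. At $(w_k,\lambda_0,0)$ its value is $o(1)$, by Lemma \ref{kernel} (3)
and \eqref{vortex}, and its derivative is $\mathscr M_k+o(1)$. Lemma
\ref{inverse} and the contraction principle give, for large $k$, a zero
$(w,\lambda,a)$ of $F_k$ such that
\begin{equation}\label{close}
\|w-w_k\|_k+|\lambda-\lambda_0|+|a|=o(1)
\end{equation}
and $DF_k(w,\lambda,a)$ is invertible.

{\bf(Step 2)} We show that $a=0$. Define $u$ and $\mu$ by \eqref{ansatz} and
\eqref{mu}. Then $\eps^2\mu=(3+o(1))L>0$, and
$(-\Delta+\mu-V_u)u=a\eps^{-2}\tilde Z$, where $\tilde Z\in C_c^\infty(\R^3)$
corresponds to $Z$. The potential $V_u$ is bounded and tends to zero. Hence $u$
is smooth, and it decays with its derivatives at every exponential rate less
than $\sqrt\mu$. Since $\mathcal P(u)=0$, \eqref{virial} gives
$a\ip{\Lambda u}{\tilde Z}=0$. Under \eqref{ansatz}, $\Lambda$ acts on $w$ as
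$\eps^{-1}\partial_1+1+x\cdot\nabla$. So $\ip{\Lambda u}{\tilde Z}$ is a
positive multiple of $\ip{\partial_1w_0}Z+o(1)$, and
\begin{equation}\label{trans}
\ip{\Lambda u}{\tilde Z}\neq0 .
\end{equation}
Thus $a=0$, and $u$ solves \eqref{SN}.

{\bf(Step 3)} We show injectivity. Let $\psi\in H^1$ be of type $k$ with
$\mathscr L_u\psi=0$. Differentiating \eqref{virial} at the solution $u$ gives
$D\mathcal P(u)=-4\ip{\Lambda u}{\mathscr L_u\,\cdot\,}$ on test functions, and
hence on $H^1$. Therefore $D\mathcal P(u)\psi=0$.

The function $s^2u(s\,\cdot)$ solves \eqref{SN} with $s^2\mu$ in place of
$\mu$, and $\mathcal P$ vanishes on it. Its derivative at $s=1$,
$u_1=\Lambda u+u/2$, thus satisfies $\mathscr L_uu_1=-2\mu u$ and
$D\mathcal P(u)u_1=0$. By \eqref{trans} and $\ip u{\tilde Z}=0$ there is
$\gamma\in\R$ with $\ip{\psi-\gamma u_1}{\tilde Z}=0$. Let $w'\in X_k$
correspond to $\psi-\gamma u_1$. Since $\mathscr L_u(\psi-\gamma u_1)$ is a
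real multiple of $u$, there is $\lambda'\in\R$ with
$DF_k(w,\lambda,0)(w',\lambda',0)=0$. Hence $w'=0$ and $\psi=\gamma u_1$.
Applying $\mathscr L_u$ gives $\gamma=0$.

{\bf(Step 4)} By the kernel bound in the proof of Lemma \ref{kernel}, the
potential in \eqref{Ek} is bounded on compact sets, uniformly in $k$. Elliptic
estimates and \eqref{close} give $w\to w_0$ in $C^1_{\rm loc}$. Near the origin
$w_0=f'(0)(x_1+ix_2)+O(|x|^3)$, so $u$ is twisted for large $k$. All other
values of $\mu$ are reached by scaling.
\end{proof}

\section{Continuation to general relativity}
Fix $k\geq k_0$, and let $u_*$ be the solution of Theorem \ref{ring} with
$\mu=1$. Put $\omega=\sqrt{1-\delta^2}$. We look for solutions of \eqref{EKG}
of the form
\begin{equation}\label{GRansatz}
g_{\mu\nu}=(g_0)_{\mu\nu}+\delta^2h_{\mu\nu}(\delta y),\qquad
\Phi=\delta^2e^{-i\omega t}u(\delta y).
\end{equation}
All ten Cartesian components of $h$ are unknowns. For the next two lemmas we
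multiply the coordinates by $\delta$ and the metric by $\delta^2$. Then
$g=g_0+\delta^2h(y)$, $\Phi=\delta^2e^{-i\omega t/\delta}u(y)$, and $U$ is
replaced by $\delta^{-2}U$ in \eqref{EKG}.

Let $\Gamma^\nu=g^{\alpha\beta}\Gamma^\nu_{\alpha\beta}$. The reduced Ricci
tensor is
$$
R_{\mu\nu}-\tfrac12(\nabla_\mu\Gamma_\nu+\nabla_\nu\Gamma_\mu)
=-\tfrac12g^{\alpha\beta}\partial_\alpha\partial_\beta g_{\mu\nu}
+Q_{\mu\nu}(g;\partial g),
$$
where $Q$ is smooth in $g$ and quadratic in $\partial g$. Using it in place of
$R_{\mu\nu}$ turns \eqref{EKG} into $\mathcal E=\mathcal K=0$, where
\begin{align*}
\mathcal E_{\mu\nu}={}&-g^{ij}\partial_i\partial_jh_{\mu\nu}
+2\delta^2Q_{\mu\nu}(g;\partial h)
-2\Re(\overline{D_\mu u}\,D_\nu u)-\delta^{-4}U(\delta^4|u|^2)g_{\mu\nu},\\
\mathcal K={}&-|g|^{-1/2}\partial_i(|g|^{1/2}g^{ij}\partial_ju)
+\frac{i\omega}\delta\Big(2g^{0j}\partial_ju
+|g|^{-1/2}\partial_j(|g|^{1/2}g^{0j})u\Big)\\
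&+\delta^{-2}\big(\omega^2g^{00}+U'(\delta^4|u|^2)\big)u .
\end{align*}
Here $D_0=-i\omega$ and $D_j=\delta\partial_j$. We have $g^{0j}=O(\delta^2)$
and $g^{00}=-1-\delta^2h_{00}+O(\delta^4)$. By Assumption \ref{ass} both
expressions therefore extend smoothly to $\delta=0$, where
\begin{equation}\label{limit}
\mathcal E=-\Delta h-|u|^2\mathbf 1,\qquad\mathcal K=(-\Delta+1-h_{00})u .
\end{equation}
Here $\mathbf 1$ is the $4\times4$ identity matrix. A zero of \eqref{limit} is
$(h_*,u_*)$ with $h_*=V_{u_*}\mathbf 1$.

Let $\mathscr B^n$ be the space of functions $u$ of type $k$ with
$e^{\langle y\rangle/2}u\in C^{n,1/2}(\R^3)$. Let $C^{n,1/2}_\beta$ be the
usual weighted H\"older space, in which derivatives of order $j$ are
$O(\langle y\rangle^{-\beta-j})$. We use the standard isomorphisms
\begin{equation}\label{iso}
-\Delta+1:\mathscr B^2\to\mathscr B^0,\qquad
\Delta:C^{2,1/2}_\beta\to C^{0,1/2}_{\beta+2}\quad(0<\beta<1).
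\end{equation}
Let $\mathscr C^n_\beta$ consist of the time independent symmetric tensors with
components in $C^{n,1/2}_\beta$ which are invariant under rotations about the
$z$-axis and under
$$
\iota(t,y_1,y_2,y_3)=(-t,y_1,-y_2,-y_3).
$$

\begin{lem}\label{IFT}
For small $|\delta|$ there is a solution
$(h_\delta,u_\delta)\in\mathscr C^2_{3/4}\times\mathscr B^2$ of
$\mathcal E=\mathcal K=0$, which depends continuously on $\delta$ and equals
$(h_*,u_*)$ at $\delta=0$. It is smooth in $y$, and
$h_\delta\in\mathscr C^2_1$.
\end{lem}
\begin{proof}
If $u$ is of type $k$, rotations multiply $\Phi$ by a constant phase, and
$\Phi\circ\iota=\bar\Phi$. The reduced equations are covariant under these
linear maps. Hence $(\mathcal E,\mathcal K)$ is a smooth map from a
neighbourhood of $(0,h_*,u_*)$ in $\R\times\mathscr C^2_{3/4}\times\mathscr B^2$
to $\mathscr C^0_{11/4}\times\mathscr B^0$. Its derivative in $(h,u)$ at that
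point is
$$
(h',\psi)\mapsto\big(-\Delta h'-2\Re(\bar u_*\psi)\mathbf 1,\
(-\Delta+1-V_{u_*})\psi-h'_{00}u_*\big).
$$
The three terms which contain $u_*$ gain both regularity and decay, so they are
compact. By \eqref{iso} the derivative is Fredholm of index zero. On its kernel
$h'=2(-\Delta)^{-1}\Re(\bar u_*\psi)\mathbf 1$ and $\mathscr L_{u_*}\psi=0$. By
Theorem \ref{ring} the kernel is trivial, and the implicit function theorem
applies.

Elliptic regularity gives smoothness. The equation $\mathcal E=0$ shows that
$\Delta h_\delta\in\mathscr C^0_{7/2}$, whence $h_\delta\in\mathscr C^2_1$.
\end{proof}

\begin{lem}\label{gauge}
For small $\delta>0$ the metric of Lemma \ref{IFT} satisfies $\Gamma=0$.
\end{lem}
\begin{proof}
The equation $\mathcal K=0$ is the exact Klein--Gordon equation on $g$. So the
energy--momentum tensor of $\Phi$ is divergence free. The contracted Bianchi
identity and $\mathcal E=0$ then give
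$\nabla^\mu\nabla_\mu\Gamma_\nu+R_\nu{}^\mu\Gamma_\mu=0$. Since $\Gamma$ is
independent of $t$, this is an elliptic system
$$
g^{ij}\partial_i\partial_j\Gamma+A^j\partial_j\Gamma+A^0\Gamma=0 .
$$
The coefficients $g^{ij}-\delta^{ij}$, $A^j$ and $A^0$ are $O(\delta^2)$ in
$C^{0,1/2}_\beta$ with $\beta=3/4$, $7/4$ and $11/4$, respectively. Since
$\Gamma$ is smooth and $O(|y|^{-7/4})$, Schauder estimates give
$\Gamma\in C^{2,1/2}_{3/4}$. On that space the operator differs from the
isomorphism $\Delta$ by $O(\delta^2)$ in norm. Hence $\Gamma=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{IFT} and \ref{gauge}, formula \eqref{GRansatz} with
$(h,u)=(h_\delta,u_\delta)$ defines a smooth solution of \eqref{EKG}. It
satisfies (2) and tends to $(g_0,0)$. Since $u_\delta\to u_*$ in $C^1$, (3)
holds for small $\delta$.

The metric is uniformly close to $g_0$. So $\xi$ is timelike and the slices
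$\{t={\rm const}\}$ are Cauchy surfaces. Along a geodesic $\gamma$ the
quantities $g(\dot\gamma,\dot\gamma)$ and $g(\dot\gamma,\xi)$ are constant, and
together they bound the Euclidean length of $\dot\gamma$. This gives
completeness, and (1) is proved.

Let $J=\Im(\bar\Phi\,d\Phi)$. From \eqref{EKG} and
$\partial_t\Phi=-i\omega\Phi$ we get
\begin{equation}\label{Ricxi}
\Ric(\xi)=-\omega J+\tfrac12U(|\Phi|^2)\,\xi .
\end{equation}
If $g$ were circular, \eqref{twist} would give $\xi\wedge\eta\wedge J=0$. Off
the axis the vector $J$ would then be a combination of $\partial_t$ and
$\partial_\varphi$, so that $J^r=J^z=0$. But $g^{0j}=O(\delta^2)$, and hence
\begin{equation}\label{current}
J^j(y/\delta)=\delta^5\big(\Im(\bar u_*\partial_ju_*)(y)+o(1)\big)
\qquad(\delta\to0).
\end{equation}
Since $u_*$ is twisted, $(J^r,J^z)\neq0$ at some point. This proves (4).
\end{proof}

\section{The non-rotating case}
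Now let $\Phi=(\Phi_1,\Phi_2)$ take values in $\mathbb C^2$, with sums over the
components understood in \eqref{EKG}. Two counter-rotating copies of the ring
cancel the azimuthal current and keep the meridional one.

\begin{thm}\label{second}
Let $k\geq k_0$ and let $U$ satisfy Assumption \ref{ass}. For every $\omega<1$
sufficiently close to $1$, the two-field system has a smooth solution with
properties (1), (2) and (4) of Theorem \ref{main}, for which the reflection
$\varphi\mapsto-\varphi$ is an isometry. Its angular momentum density vanishes
identically, but $\xi\wedge d\xi\not\equiv0$.
\end{thm}
\begin{proof}
Let $\jmath$ be the reflection $y_2\mapsto-y_2$. It commutes with $\iota$ and
normalizes the rotations. Restrict $\mathscr C^n_\beta$ to $\jmath$-invariant
tensors, and take
$$
\Phi_1=2^{-1/2}\delta^2e^{-i\omega t}u(\delta y),\qquad\Phi_2=\Phi_1\circ\jmath .
$$
Since $|u|$ is axisymmetric, $|\Phi|^2=\delta^4|u|^2$. The equation for
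$\Phi_1$ is again $\mathcal K=0$, and it implies the equation for $\Phi_2$. The
reduced Einstein equation is $\frac12(\mathcal E+\jmath^*\mathcal E)=0$. At
$\delta=0$ this system coincides with \eqref{limit}. Hence the proofs of Lemmas
\ref{IFT} and \ref{gauge} and of (1) and (2) apply unchanged.

Formula \eqref{Ricxi} holds with the total current. The two fields contribute
equally to $J^r$ and $J^z$, so these components are still given by
\eqref{current}. Thus $\xi\wedge\eta\wedge\Ric(\xi)\not\equiv0$, and a fortiori
$\xi\wedge\Ric(\xi)\not\equiv0$. The identities \eqref{twist} give (4) and
$\xi\wedge d\xi\not\equiv0$.

Finally, each point is fixed by the reflection in its meridian plane. This
isometry reverses $\eta$ and preserves the unit normal $\nu$ of
$\{t={\rm const}\}$. So the Einstein tensor vanishes on $(\nu,\eta)$, which is
the assertion about the angular momentum density.
\end{proof}

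\appendix
\section{Bounds on the planar vortex}\label{appA}
We use the notation
$$
v=\frac f\rho,\qquad\zeta=-\frac{\rho v'}v>0,\qquad\sigma=\frac\zeta{\rho^2},
\qquad m(\rho)=\int_0^\rho f(\tau)^2\tau\,d\tau=-\rho W',
$$
and $M=m(\infty)$. A dot denotes $\rho\,d/d\rho$. From $v''+3v'/\rho=-Wv$ we
get
\begin{equation}\label{ric}
\dot\zeta=\zeta^2-2\zeta+\rho^2W,\qquad
\ddot\zeta=2\zeta\dot\zeta-2\zeta^2+4\zeta-\rho^2m .
\end{equation}
We also put $s=\rho^2/4$, $b=4v(0)^2$, $Y(s)=v/v(0)$ and
$I(s)=\int_0^s\tau Y(\tau)^2d\tau$. Then
\begin{gather*}
(s^2Y')'=-sWY,\qquad\zeta=-2sY'/Y=s+s^2/6+O(s^3),\\
f^2=bsY^2,\qquad m=2bI,\qquad W=1-b\int_0^s\frac{I(\tau)}\tau\,d\tau .
\end{gather*}
We shall compare $Y$ with exponentials, by means of
$$
I_0(s)=1-(1+s)e^{-s},\qquad\Psi(s)=\int_0^s\frac{I_0(\tau)}\tau\,d\tau .
$$
The following inequalities are verified in Appendix \ref{appC}:
\begin{align}
&s/4-\Psi(s)<1/11&&(0\leq s\leq4),\label{N1}\\
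&A(s):=\int_0^s\tau\Big(\frac\tau4-\frac43\Psi(\tau)\Big)e^{-\tau}d\tau>0
&&(0<s\leq2),\label{N2}\\
&I_0(s)\leq0.35\,s&&(0\leq s\leq2).\label{N3}
\end{align}

\begin{lem}\label{qual}
For $\rho>0$ we have $\rho^2f^2<4m$, $f^2\zeta\leq m$ and $\dot\zeta>\zeta$.
Moreover $\zeta\leq\rho^{3/2}$ for large $\rho$.
\end{lem}
\begin{proof}
The first inequality holds because $v$ decreases. The second follows from
$(f^2\zeta)^{\textstyle\cdot}=f^2(\rho^2W-\zeta^2)\leq\rho^2f^2=\dot m$.

The positive function $n=\zeta/\rho$ satisfies $n'=n^2-3n/\rho+W$, and
$W\sim-M\log\rho$. If $n\geq\sqrt\rho$ at some large $\rho$, then $n'\geq n^2/2$
from there on and $n$ blows up. This proves the last assertion.

Put $D=\dot\zeta-\zeta=\rho^2n'$, which is positive near $0$. By \eqref{ric},
$$
\dot D=(2\zeta-1)D+3\zeta-\rho^2m .
$$
At a first zero of $D$ we would have $\rho^2m/\zeta\geq3$. This quotient is
strictly increasing as long as $D<\zeta$. So $D$ would be negative at all later
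points. Then $n$ would be bounded and $n'\to-\infty$, which contradicts $n>0$.
\end{proof}

\begin{lem}\label{quant}
Let $\rho_*^2=14/3$, corresponding to $s=7/6$. Then
\begin{enumerate}
\item[(1)] $b<4/3$;
\item[(2)] $\zeta>s$ for $0<s\leq2$;
\item[(3)] $2\sup\sigma\leq\sup(m/\zeta)\leq0.7\,b$;
\item[(4)] $m(\rho_*)>0.6\,b$.
\end{enumerate}
\end{lem}
\begin{proof}
{\bf(Step 1)} The function $\zeta/s=4\sigma$ starts at $1$, increases at first,
and tends to $0$. So it attains its maximum $\kappa$ at some $s_1>0$. There
$\dot\zeta=2\zeta$ and $\ddot\zeta\leq4\zeta$, and \eqref{ric} gives
\begin{equation}\label{atmax}
m\geq2\sigma\zeta=\kappa\zeta/2\qquad\text{at }s_1 .
\end{equation}
This is the first inequality in (3). Next we integrate the identities
$$
\big(f^2(\dot\zeta-2\zeta)\big)^{\textstyle\cdot}=f^2(2\zeta^2-\rho^2m),\qquad
(\rho^2f^2)^{\textstyle\cdot}=(4-2\zeta)\rho^2f^2
$$
against $d\rho/\rho$. They give $\int2\sigma\zeta\,dm=M^2/2$ and
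$\int\zeta\,dm=2M$. Hence $M\leq2\kappa$. On the other hand
$Y\geq e^{-\kappa s/2}$, so $M\geq2b/\kappa^2$. With \eqref{atmax} we conclude
that
$$
b\leq\kappa^3,\qquad\kappa s_1\leq4 .
$$

{\bf(Step 2)} Suppose that $b\geq4/3$. Since $4/3>1.1^3$, we have $\kappa>1.1$.
Let $s_2<s_1$ be the first point with $\zeta=1.1\,s$, and put
$\tau=1.1\,s_2<4$. At $s_2$ we have $\dot\zeta\geq2\zeta$, so \eqref{ric} gives
$W\geq1.1(1-\tau/4)$. On $[0,s_2]$ we have $Y^2\geq e^{-1.1s}$, and therefore at
$s_2$
$$
W\leq1-\frac b{1.1^2}\Psi(\tau)\leq1-1.1\,\Psi(\tau).
$$
Together these give $\tau/4-\Psi(\tau)\geq1/11$, contrary to \eqref{N1}. This
proves (1).

{\bf(Step 3)} Suppose that $\zeta=s$ for the first time at $s_3\in(0,2]$. On
$[0,s_3]$ the function $Ye^{s/2}$ is positive, decreasing and at most $1$. Hence
$W\geq1-\frac43\Psi$ there. The function $E=e^{-s/2}$ satisfies
$(s^2E')'=-s(1-s/4)E$, and $Y'E-YE'$ vanishes at $s_3$. Therefore
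$$
0=\int_0^{s_3}s\Big(W-1+\frac s4\Big)YE\,ds\geq\int_0^{s_3}A'(s)\,Ye^{s/2}ds .
$$
The last integral is positive, by \eqref{N2} and an integration by parts. This
contradiction proves (2).

{\bf(Step 4)} For $s\leq2$, (2) and \eqref{N3} give $I\leq I_0\leq0.35\,\zeta$.
For $s=2(1+\tau)^2$ with $\tau\geq0$, the inequality $\dot\zeta>\zeta$ gives
$\zeta\geq2(1+\tau)$, and hence $Y^2\leq e^{-2-4\tau}$. Thus
$$
I\leq I_0(2)+8e^{-2}\int_0^\tau(1+\tau')^3e^{-4\tau'}d\tau'
\leq0.594+1.083\,(1-e^{-\tau}).
$$
The tangent at $\tau=1/2$ gives $1-e^{-\tau}\leq0.091+0.607\tau$. So
$I\leq0.7(1+\tau)\leq0.35\,\zeta$. Since $m=2bI$, this completes (3).

{\bf(Step 5)} Since $W\leq1$, Sturm comparison gives on $[0,7/6]$
$$
Y\geq\sum_{j\geq0}\frac{(-s)^j}{j!\,(j+1)!}
\geq1-\frac s2+\frac{s^2}{12}-\frac{s^3}{144}\geq1-\frac s2+\frac{s^2}{14}>0 .
$$
Therefore $I\geq s^2/2-s^3/3+11s^4/112-s^5/70+s^6/1176$. At $s=7/6$ this
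exceeds $0.304$, which proves (4).
\end{proof}

\section{Proof of Proposition \ref{nondeg}}\label{appB}
Let $(\cdot,\cdot)$ be the scalar product of $L^2((0,\infty),\rho\,d\rho)$, and
put
$$
T_n=-\partial_\rho^2-\rho^{-1}\partial_\rho+n^2\rho^{-2},\qquad H_n=T_n-W .
$$
The function $\psi$ is smooth by elliptic regularity. By \eqref{sym},
$\psi=\sum_n\psi_n(\rho)e^{in\theta}$ with real $\psi_n$. The equation
$\mathscr L_0\psi=\lambda w_0$ splits into one equation for $\psi_1$ and, for
each $j\geq1$, the system
\begin{equation}\label{system}
H_{j+1}\alpha=fp,\qquad H_{j-1}\beta=fp,\qquad p=T_j^{-1}\big(f(\alpha+\beta)\big)
\end{equation}
for $(\alpha,\beta)=(\psi_{1+j},\psi_{1-j})$. With this $p$, the quadratic form
of \eqref{system} can be written as
$$
q_j(\alpha,\beta)=(\alpha,H_{j+1}\alpha)+(\beta,H_{j-1}\beta)+(p,T_jp)
-2(p,f(\alpha+\beta)).
$$
Since $-W\to\infty$ and the nonlocal part is bounded, $q_j$ has discrete
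spectrum $e_1(j)\leq e_2(j)\leq\cdots$. The last two terms add up to
$-(f(\alpha+\beta),T_j^{-1}f(\alpha+\beta))$. So $q_{j+1}>q_j$ on the nonzero
vectors in the domain of $q_{j+1}$, and each $e_i(j)$ is strictly increasing in
$j$.

We shall use the following standard fact. If $H$ is a Sturm--Liouville operator
and $\phi$ is a smooth positive function on an interval, then
$(\alpha,H\alpha)\geq\int(H\phi/\phi)\,\alpha^2\rho\,d\rho$ for $\alpha$
compactly supported in that interval. When $H\phi\geq0$, this extends by Fatou's
lemma to the Dirichlet form domain.

{\bf(Step 1)} The translation mode. Put
$$
\alpha_0=v\zeta,\qquad\beta_0=v(\zeta-2),\qquad p_0=m/\rho .
$$
Then $\partial_1w_0=-\frac12(\alpha_0e^{2i\theta}+\beta_0)$, and
$(\alpha_0,\beta_0,p_0)$ solves \eqref{system} with $j=1$. Since $\alpha_0>0$
and $H_2\alpha_0/\alpha_0=m/\zeta$, we have
\begin{equation}\label{H2}
H_2\geq m/\zeta .
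\end{equation}

{\bf(Step 2)} We show that $e_1(3)>0$. By \eqref{H2} and $H_4\geq H_2$,
$$
q_3(\alpha,\beta)\geq\int\frac m\zeta\Big[\Big(\alpha-\frac{f\zeta p}m\Big)^2
+\Big(\beta-\frac{f\zeta p}m\Big)^2\Big]\rho\,d\rho
+\Big(p,\Big(T_3-\frac{2f^2\zeta}m\Big)p\Big).
$$
By Step 1 and Lemma \ref{qual},
$$
(T_3-2f^2\zeta/m)\,p_0=2\rho^{-3}(4m-\rho^2f^2)>0 .
$$
So the last term is positive unless $p=0$. Hence $q_3>0$ on nonzero vectors.

{\bf(Step 3)} We show that $e_3(1)>0$. Put $S=T_1-f^2\zeta/m$. By \eqref{H2},
$$
q_1(\alpha,\beta)\geq\int\frac m\zeta\Big(\alpha-\frac{f\zeta p}m\Big)^2\rho\,d\rho
+\tilde q(\beta,p),\qquad
\tilde q(\beta,p)=(\beta,H_0\beta)+(p,Sp)-2(p,f\beta).
$$
Impose the two linear conditions $\beta(\rho_*)=p(\rho_*)=0$. Then $\tilde q$ is
the sum of Dirichlet forms on $(0,\rho_*)$ and on $(\rho_*,\infty)$. By the
min-max principle it suffices to show that both are positive definite.

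Consider $(0,\rho_*)$. We have $W\leq1$ and $f^2\zeta/m\leq1$. The first
positive zeros of the Bessel functions $J_0$ and $J_1$ exceed $2.404$ and
$3.83$. Therefore
$$
H_0\geq\tfrac3{14}\,2.404^2-1>0.238,\qquad S\geq\tfrac3{14}\,3.83^2-1>2.14 .
$$
By Lemma \ref{quant} (1) and (2),
$$
f^2\leq bse^{-s}<\frac4{3e}<0.5<0.238\times2.14
$$
on this interval. So the inner form is positive definite.

Consider $(\rho_*,\infty)$, and put
$$
\beta_1=\beta_0+\tfrac56v=v\big(\zeta-\tfrac76\big),\qquad
p_1=\frac{m-0.6\,b}\rho .
$$
Both are positive there, by Lemma \ref{quant} (2) and (4) and because $\zeta$
and $m$ increase. We have $H_0v=-2\sigma v$ and $T_1\rho^{-1}=0$. Step 1 and
Lemma \ref{quant} (3) then give
$$
H_0\beta_1-fp_1=v\big(0.6\,b-\tfrac53\sigma\big)>0,\qquad
Sp_1-f\beta_1=fv\Big(\frac{0.6\,b\,\zeta}m-\frac56\Big)>0,
$$
since $\frac56\times0.7<0.6$. Thus, unless $\beta=p=0$ on $(\rho_*,\infty)$, the
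outer form is strictly larger than
$$
\int_{\rho_*}^\infty f\Big(\frac{p_1}{\beta_1}\beta^2+\frac{\beta_1}{p_1}p^2
-2\beta p\Big)\rho\,d\rho\geq0 .
$$

{\bf(Step 4)} Since $H_1f=0$, we have $q_2(0,f)<0$. Thus $e_1(1)<e_1(2)<0$. Zero
is an eigenvalue of $q_1$ by Step 1. By Step 3 it is $e_2(1)$, and it is simple.
Consequently $e_1(2)<0<e_2(2)$. By Step 2, $e_1(j)>0$ for $j\geq3$. So the only
solutions of \eqref{system} are the multiples of $(\alpha_0,\beta_0)$, with
$j=1$.

{\bf(Step 5)} It remains to treat $\alpha=\psi_1$. By Newton's theorem,
\begin{equation}\label{radial}
H_1\alpha+2f\Big(c_0+\int_0^\rho\log\frac\rho\tau\,f\alpha\,\tau\,d\tau\Big)=0
\end{equation}
with a constant $c_0$ which absorbs $\lambda$. The scaling mode
$\alpha_1=2f+\rho f'$ solves \eqref{radial} with $c_0=-1$. Writing
$\alpha+c_0\alpha_1=f\gamma$, we get
$$
(\rho f^2\gamma')'=2\rho f^2\int_0^\rho\log\frac\rho\tau\,f^2\gamma\,\tau\,d\tau,
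$$
and $\gamma$ is smooth up to $\rho=0$.

Suppose that $\gamma(0)>0$. Then $\gamma$ increases, and $\rho f^2\gamma'$ is
positive and increasing. This is impossible, because
$\rho f^2\gamma'=\rho\big(f(f\gamma)'-f'f\gamma\big)$ is integrable on
$(1,\infty)$. The same argument excludes $\gamma(0)<0$. So $\gamma(0)=0$, and
$\gamma\equiv0$ by Gronwall's inequality. Hence $\alpha=-c_0\alpha_1$. Finally
$(f,\alpha)=0$ by assumption, while $(f,\alpha_1)=M\neq0$. Therefore $\alpha=0$,
and then $\lambda=0$. \qed

\section{Proof of \eqref{N1}--\eqref{N3}}\label{appC}
The series $\Psi(s)=\sum_{n\geq2}(-1)^n(n-1)s^n/(n\cdot n!)$ gives
$$
\Psi(1)=0.16447\ldots,\qquad\Psi(2)=0.45459\ldots,\qquad\Psi(4)=0.98560\ldots.
$$
Also $I_0(3/4)=0.1733\ldots$, $I_0(1)=0.2642\ldots$ and $I_0(2)=0.5939\ldots$.
The function $s^2\Psi''=s^2e^{-s}-I_0$ vanishes at $0$ and has derivative
$s(1-s)e^{-s}$. So $\Psi''$ changes sign exactly once, from positive to
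negative, at a point beyond $1$.

We have $\Psi'(3/4)<1/4<\Psi'(1)$. Hence the maximum of $s/4-\Psi$ on $[0,4]$ is
attained in $(3/4,1)$ or at $4$. At $4$ the value is less than $0.015$. In
$(3/4,1)$ it is at most
$$
\tfrac14-\Psi(1)+\tfrac14\big(I_0(1)-\tfrac14\big)<0.09<\tfrac1{11}.
$$
This proves \eqref{N1}.

The function $s^2(\Psi/s)'=I_0-\Psi$ vanishes at $0$, has derivative $s\Psi''$,
and is positive at $2$. So $\Psi/s$ increases on $(0,2]$, and $A'$ is first
positive and then negative there. It is thus enough to check $A(2)>0$.
Integration by parts gives
$$
\int_0^2s\Psi e^{-s}ds=\Psi(4)-\tfrac14+\tfrac54e^{-4}-(1+3e^{-2})\Psi(2)<0.12,
$$
while $\frac14\int_0^2s^2e^{-s}ds=\frac14(2-10e^{-2})>0.161$. Since
$\frac43\times0.12=0.16$, \eqref{N2} follows.

Finally $I_0$ is convex on $[0,1]$, so $I_0\leq0.27s$ there. On $[1,2]$ we use
$I_0'\leq1/e$ to get $I_0\leq0.27+0.37(s-1)\leq0.35s$. This is \eqref{N3}. \qed

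\end{document}
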